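\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand\NN{\mathbb{N}}
\newcommand\AO{\mathcal{A}}
\newcommand\CC{\mathcal{C}}
\newcommand\oo{\mathfrak{o}}
\newcommand\xx{\mathbf{x}}
\newcommand\balpha{\boldsymbol{\alpha}}
\newcommand\bbeta{\boldsymbol{\beta}}
\DeclareMathOperator{\Sink}{Sink}
\DeclareMathOperator{\Src}{Src}
\DeclareMathOperator{\ao}{ao}
\DeclareMathOperator{\deep}{deep}
\DeclareMathOperator{\tr}{tr}

\title[Sink-source polynomials]{Sink-source polynomials and the column sums of chromatic symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write the chromatic symmetric function of a graph as $X_G=\sum c_\lambda e_\lambda$. By Stanley's sink theorem, the sum of the $c_\lambda$ over the partitions with a prescribed first column counts acyclic orientations, and so it is nonnegative. We prove that the sum over the partitions with prescribed first columns $\mu_1,\dots,\mu_k$ is nonnegative for every claw-free graph if and only if $k\le2$ or $\mu_3\le1$. For two columns we give a subtraction-free formula, in which acyclic orientations are weighted by Narayana polynomials. We also show that a single coefficient $c_\lambda$ is nonnegative for every claw-free graph if and only if $\lambda_2\le 2$, answering a question of Kravitz. As an application, the Schur coefficients of a claw-free graph are nonnegative for all shapes with $\lambda_3\le1$.
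\end{abstract}

\maketitle

\section{Introduction}
In this paper we extend Stanley's sink theorem from the first column of a partition to further columns, and we find exactly how much of its positivity survives for claw-free graphs. All graphs are finite and simple, and $G=(V,E)$ always has $d$ vertices. A graph is \emph{claw-free} if $K_{1,3}$ is not an induced subgraph of it. We write $\NN=\{0,1,2,\dots\}$.

Let $X_G=\sum_{\lambda\vdash d}c_\lambda(G)e_\lambda$ be the expansion of the chromatic symmetric function of $G$ in elementary symmetric functions, and let $\lambda'$ be the conjugate of $\lambda$. For a nonempty partition $\mu=(\mu_1,\dots,\mu_k)$, we study the \emph{column sum}
\[
\sigma_\mu(G)=\sum_{\substack{\lambda\vdash d\\ \lambda'_1=\mu_1,\ \dots,\ \lambda'_k=\mu_k}}c_\lambda(G).
\]
Parts of a partition beyond its length are taken to be $0$. The sink theorem \cite[Theorem 3.3]{Sta95} says that $\sigma_{(i)}(G)$ is the number of acyclic orientations of $G$ with $i$ sinks. Hwang, Jung, Lee, Oh and Yu \cite{HJLOY21} derived it from expansions of their acyclic orientation polynomial, which records the set of sinks. Crew and Spirkl \cite{CS20} proved a vertex-weighted version.

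Less is known for several columns. Stanley \cite[Theorem 3.4]{Sta95} interpreted $\sigma_\mu(G)$ under a maximality condition on $(\mu_1,\dots,\mu_{k-1})$ that depends on $G$. Crew and Zhang \cite{CZ22} extended this to weighted graphs. They also made a conjecture which would give an interpretation of every two-column sum of a claw-free graph. Kravitz \cite{Kra26} proved that $c_\lambda(G)\ge0$ for all graphs $G$ precisely when $\lambda$ is a hook, and asked what happens for claw-free graphs \cite[Section 1.2]{Kra26}. His theorem and the sink theorem together show that $\sigma_\mu$ is nonnegative on all graphs if and only if $\mu_2\le1$. Incomparability graphs of $(\mathbf3+\mathbf1)$-free posets are $e$-positive by the theorem of Hikita \cite{Hik24}, but general claw-free graphs are not even Schur positive \cite{MM26,Pra26}.

Our main theorem settles the sign question for claw-free graphs, for column sums and for single coefficients.

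\begin{thm}\label{thm:main}
Let $\mu$ and $\lambda$ be nonempty partitions.
\begin{enumerate}
\item[(a)] We have $\sigma_\mu(G)\ge0$ for every claw-free graph $G$ if and only if $\mu_3\le1$. In particular, all two-column sums of claw-free graphs are nonnegative.
\item[(b)] We have $c_\lambda(G)\ge0$ for every claw-free graph $G$ on $|\lambda|$ vertices if and only if $\lambda_2\le2$.
\end{enumerate}
\end{thm}

The nonnegativity comes from explicit formulas. Let $\AO(G)$ be the set of acyclic orientations of $G$, and let $m_i(\lambda)$ be the number of parts of $\lambda$ equal to $i$. For a connected, non-bipartite, claw-free graph $G$ we obtain
\begin{align*}
\sum_{\lambda\vdash d}c_\lambda\, t^{\lambda_1'-\lambda_2'}u^{\lambda_2'}
&=\sum_{\oo\in\AO(G)}\ \prod_{K}f(K) &&\mbox{[Theorem~\ref{thm:two}]}\\
\sum_{\substack{\lambda\vdash d\\ \lambda_2\le2}}c_\lambda\, r^{m_1(\lambda)}q^{m_2(\lambda)}
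&=\frac1{1+r+q}\sum_{\substack{\oo\in\AO(G)\\ \deep(\oo)=1}}\ \prod_{K}W_0(K) &&\mbox{[Theorem~\ref{thm:single}]}.
\end{align*}
In the first line, $K$ runs over the components of the subgraph induced by the sinks and sources of $\oo$, and $f(K)\in\NN[t,u]$ is built from Narayana polynomials. In the second, $K$ runs over the components of the subgraph induced by the first two levels of $\oo$, and $\deep(\oo)$ counts the sources outside these levels. Each product there is $1+r+q$ times an element of $\NN[r,q]$. The weights are defined in Section~\ref{sec:expr}.

Two consequences are worth stating separately. For a claw-free graph without isolated vertices, the generating function of acyclic orientations by sinks and sources lies in $\NN[\alpha\beta,\alpha+\beta]$ (Corollary~\ref{cor:gamma}). For every claw-free graph, the coefficient of $s_\lambda$ in $X_G$ is nonnegative whenever $\lambda_3\le1$ (Corollary~\ref{cor:schur}).

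We use several ideas of others. Comparing orientation polynomials with specializations of $X_G$ is the method of \cite{HJLOY21}. Counting acyclic orientations by marking sinks or sources is standard; see \cite{Ges01,Las01,BN20}, and \cite{AS26} for a recent use with claw-free graphs. That two independent sets of a claw-free graph induce paths and even cycles, whose colors may be exchanged, is a classical tool \cite{Ham90,Sta98}. The use of the first two levels of an orientation follows \cite{Sta95,CZ22}. The new step is to divide the weight of a path unevenly between its two colorings, in such a way that the later cancellation leaves only positive terms.

Section~\ref{sec:poly} defines the sink-source polynomial of an arbitrary graph. Section~\ref{sec:expr} proves two expressions for claw-free graphs. Section~\ref{sec:csf} applies them to $X_G$. Section~\ref{sec:limits} constructs the negative coefficients and finishes the proof of Theorem~\ref{thm:main}.

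\section{Sink-source polynomials and their subgraph expansion}\label{sec:poly}
For $\oo\in\AO(G)$, let $\Sink(\oo)$ be the set of vertices with no outgoing edge, and $\Src(\oo)$ the set of vertices with no incoming edge. Both sets are independent, and their intersection is the set of isolated vertices. Put
\[
\ao(G)=|\AO(G)|\quad\mbox{and}\quad
a_G(\tau)=\sum_{\oo\in\AO(G)}\tau^{|\Sink(\oo)|}=\sum_{\oo\in\AO(G)}\tau^{|\Src(\oo)|},
\]
where the last equality comes from reversing all edges. Both quantities equal $1$ for the graph with no vertices.

\begin{defn}
The \emph{sink-source polynomial} of $G$, in commuting variables $\alpha_v,\beta_v$ $(v\in V)$, is
\[
A_G(\balpha,\bbeta)=\sum_{\oo\in\AO(G)}\prod_{v\in V}
\Big(1+(\alpha_v-1)\mathbf 1_{v\in\Sink(\oo)}+(\beta_v-1)\mathbf 1_{v\in\Src(\oo)}\Big).
\]
We write $A_G(\alpha,\beta)$ for its value at $\alpha_v=\alpha$, $\beta_v=\beta$.
\end{defn}

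Thus an isolated vertex has weight $\alpha_v+\beta_v-1$, any other sink has weight $\alpha_v$, and any other source has weight $\beta_v$. Taking all $\beta_v=1$ gives the acyclic orientation polynomial of \cite{HJLOY21}.

An \emph{independent pair} is an ordered pair $(S,T)$ of disjoint, possibly empty, independent subsets of $V$.

\begin{lem}\label{lem:mark}
For an independent pair $(S,T)$, exactly $\ao(G-S-T)$ acyclic orientations $\oo$ of $G$ satisfy $S\subseteq\Sink(\oo)$ and $T\subseteq\Src(\oo)$. Hence
\begin{equation}\label{eq:mark}
A_G(\balpha,\bbeta)=\sum_{(S,T)}\ao(G-S-T)\prod_{v\in S}(\alpha_v-1)\prod_{v\in T}(\beta_v-1),
\end{equation}
where the sum is over all independent pairs.
\end{lem}
\begin{proof}
The conditions prescribe, consistently, the direction of every edge meeting $S\cup T$. No directed cycle can pass through $S\cup T$, so the rest of $\oo$ is an arbitrary acyclic orientation of $G-S-T$. Expanding the product in the definition gives \eqref{eq:mark}.
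\end{proof}

The subgraph expansion of \cite{HJLOY21} is the case $\beta_v=1$ of the next formula. For $F\subseteq E$, let $\CC(F)$ be the set of vertex sets of the components of $(V,F)$.

\begin{prop}\label{prop:subgraph}
For every graph $G$,
\[
A_G(\balpha,\bbeta)=\sum_{F\subseteq E}(-1)^{|F|-d+|\CC(F)|}\prod_{C\in\CC(F)}\Big(1-\prod_{v\in C}(1-\alpha_v)-\prod_{v\in C}(1-\beta_v)\Big).
\]
\end{prop}
\begin{proof}
The right-hand side equals
\[
\sum_{F\subseteq E}(-1)^{|F|}\prod_{C\in\CC(F)}\Big((-1)^{|C|-1}+\prod_{v\in C}(\alpha_v-1)+\prod_{v\in C}(\beta_v-1)\Big).
\]
Choose one of the three terms for each $C$. Let $S$ and $T$ be the unions of the sets $C$ for which the second and the third term is chosen. For fixed $S$ and $T$, the set $F$ is a union of arbitrary edge sets of $G[S]$, $G[T]$ and $H=G-S-T$. The sums over the first two vanish unless $S$ and $T$ are independent, in which case they are $1$. The sum over the third is $(-1)^{|V(H)|}\chi_H(-1)$, where $\chi_H$ is the chromatic polynomial. This is $\ao(H)$ by \cite{Sta73}, and we recover \eqref{eq:mark}.
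\end{proof}

The following notation is in force for the rest of the paper:
\begin{gather*}
x=\alpha-1,\qquad y=\beta-1,\qquad r=x+y,\qquad q=xy,\\
t=1+r=\alpha+\beta-1,\qquad u=t+q=\alpha\beta .
\end{gather*}
Each of the pairs $(r,q)$ and $(t,u)$ is algebraically independent. For a graph $H$, let $X_H(x,y)$ be the sum of $x^{|S|}y^{|T|}$ over the independent pairs with $S\cup T=V(H)$. Define
\begin{equation}\label{eq:B}
B_G(\tau)=\sum_{U\subseteq V}X_{G[U]}(x,y)\,a_{G-U}(\tau).
\end{equation}
Grouping the terms of \eqref{eq:mark} by $U=S\cup T$ gives
\begin{equation}\label{eq:B1}
B_G(1)=A_G(\alpha,\beta).
\end{equation}

\section{Two expressions for claw-free graphs}\label{sec:expr}

\subsection{Bicolored graphs}
By a \emph{bicolored graph} we mean a claw-free graph with an ordered partition $(S,T)$ of its vertex set into two independent sets. If $G$ is claw-free, each independent pair $(S,T)$ induces a bicolored graph, which we call $G[S,T]$.

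Every neighborhood in a bicolored graph is independent, so all degrees are at most $2$. Each component is therefore a path or an even cycle. We write $P_{k,l}$ and $C_{k,l}$ for the path and the cycle with $k$ vertices in $S$ and $l$ vertices in $T$. The possible components are
\[
P_{k,k}\ (k\ge1),\qquad P_{k+1,k}\ (k\ge0),\qquad P_{k,k+1}\ (k\ge0),\qquad C_{k,k}\ (k\ge2).
\]
A \emph{weight} is a function on isomorphism classes of bicolored graphs which is multiplicative over components, with value $1$ on the empty graph. We call a weight $h$ \emph{admissible} if
\[
h(P_{k,k})=q^k,\qquad h(C_{k,k})=q^k,\qquad h(P_{k+1,k})+h(P_{k,k+1})=rq^k
\]
for all $k$ in the above ranges.

\begin{lem}\label{lem:adm}
If $G$ is claw-free and $h$ is admissible, then
\[
B_G(\tau)=\sum_{(S,T)}h(G[S,T])\,a_{G-S-T}(\tau),
\]
where the sum is over all independent pairs.
\end{lem}
\begin{proof}
It is enough to show that $\sum_{S\cup T=U}h(G[S,T])=X_{G[U]}(x,y)$ for every $U$. Both sides vanish if $G[U]$ is not bipartite, and otherwise both factor over its components. A component has two colorings. On either side, they contribute $2q^k$ in total if the component has $2k$ vertices, and $rq^k$ if it has $2k+1$ vertices.
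\end{proof}

Our two expressions come from two choices of an admissible weight.

\subsection{Sinks, sources and Narayana polynomials}
The \emph{Narayana polynomials} are $N_0=1$ and
\[
N_k=\sum_{j=1}^k\frac1k\binom kj\binom k{j-1}u^j\qquad(k\ge1).
\]
By Lagrange inversion, the series $N=\sum_{k\ge0}N_kz^k$ is the solution of $N=1+zN(N+u-1)$. Since $u-1=r+q$, this equation reads
\begin{equation}\label{eq:nar}
(1-qz)N=1+zN(N+r).
\end{equation}

\begin{defn}\label{def:f}
The weight $f$ is given by
\begin{align*}
f(P_{k,k})&=N_k, &
f(P_{k+1,k})&=(t+1)N_k+2\sum_{i=1}^kN_iN_{k-i},\\
f(C_{k,k})&=\sum_{j=1}^k\binom kj\binom{k-1}{j-1}u^j, &
f(P_{k,k+1})&=0.
\end{align*}
\end{defn}
All values of $f$ lie in $\NN[u,t+1]$.

\begin{thm}\label{thm:narayana}
If $G$ is claw-free and has no isolated vertices, then
\[
A_G(\alpha,\beta)=\sum_{\oo\in\AO(G)}f\big(G[\Sink(\oo),\Src(\oo)]\big).
\]
\end{thm}

For the proof, let $h$ be the admissible weight determined by
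\begin{equation}\label{eq:h}
\sum_{k\ge0}h(P_{k+1,k})z^k=\frac{r+N}{1-qz},\qquad
\sum_{k\ge0}h(P_{k,k+1})z^k=\frac{-N}{1-qz}.
\end{equation}
The two series add up to $r/(1-qz)$, as admissibility requires. The main point is the following identity.

\begin{prop}\label{prop:key}
For every bicolored graph $K$, we have $f(K)=\sum_{Q\subseteq V(K)}h(K[Q])$.
\end{prop}
\begin{proof}
Call the right-hand side $g(K)$. Since $f$ and $g$ are both weights, we may assume that $K$ is connected.

\emph{Paths.} Regard a bicolored path as an alternating word in the letters $S$ and $T$. A nonempty word has \emph{type} $(i,j)$ if its first letter is $i$ and its last letter is $j$. The empty word is given both types $(S,T)$ and $(T,S)$. With this convention, a word of type $(i,j)$ with one marked letter is the same thing as a word of some type $(i,c)$, followed by the letter different from $c$, followed by a word of type $(c,j)$.

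Let $\mathbf H$ be the $2\times2$ matrix, indexed by $S,T$ in this order, whose $(i,j)$ entry is the sum of $h(K)w^{|V(K)|}$ over the words $K$ of type $(i,j)$. Define $\mathbf F$ and $\mathbf G$ in the same way from $f$ and $g$. Put $z=w^2$. Using $(t+1)N+2N(N-1)=N(r+2N)$, we have
\[
\mathbf H=\frac1{1-qz}\begin{pmatrix}w(r+N)&1\\1&-wN\end{pmatrix},\qquad
\mathbf F=\begin{pmatrix}wN(r+2N)&N\\N&0\end{pmatrix}.
\]
In the sum defining $g(K)$, either $Q=V(K)$, or we can cut the word at the first vertex outside $Q$. This gives $\mathbf G=\mathbf H+w\mathbf H\mathbf G$, an equation with a unique power series solution. Now put $D=1+zN(N+r)$. Direct multiplication shows that
\[
\begin{pmatrix}w(r+N)&1\\1&-wN\end{pmatrix}
\begin{pmatrix}1+zN(r+2N)&wN\\wN&1\end{pmatrix}
=\begin{pmatrix}w(r+2N)D&D\\D&0\end{pmatrix}.
\]
The second factor is $I+w\mathbf F$, and $D=(1-qz)N$ by \eqref{eq:nar}. Hence
\begin{equation}\label{eq:HF}
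\mathbf H(I+w\mathbf F)=\mathbf F,
\end{equation}
and therefore $\mathbf G=\mathbf F$.

\emph{Cycles.} Let $K=C_{k,k}$. For $m\ge1$, let $g_m$ be the sum of $h(K[Q])$ over the sets $Q$ that omit exactly $m$ vertices. On a fixed cycle of length $2k$, consider the triples consisting of one of the two colorings, such a set $Q$, and a distinguished omitted vertex. Their total weight is $2mg_m$. Reading around the cycle from the distinguished vertex, we can encode a triple by the position of that vertex and a sequence of $m$ words. These words have types $(c_1,c_2),(c_2,c_3),\dots,(c_m,c_1)$ and total length $2k-m$. Thus $2mg_m=2k\,[w^{2k}]\tr(w\mathbf H)^m$. The set $Q=V(K)$ contributes $q^k$, so
\[
g(K)=q^k+k\,[w^{2k}]\sum_{m\ge1}\frac{\tr(w\mathbf H)^m}{m}
=q^k-k\,[w^{2k}]\log\det(I-w\mathbf H).
\]
By \eqref{eq:HF}, the inverse of $I-w\mathbf H$ is $I+w\mathbf F$, and its determinant is $D=(1-qz)N$. As $k[z^k]\log(1-qz)=-q^k$, we obtain $g(K)=k[z^k]\log N$. Finally, $\xi=N-1$ satisfies $\xi=z(1+\xi)(u+\xi)$, and Lagrange inversion gives
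\[
k[z^k]\log(1+\xi)=[\xi^{k-1}](1+\xi)^{k-1}(u+\xi)^k=f(C_{k,k}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:narayana}]
As $G$ has no isolated vertices, $(\Sink(\oo),\Src(\oo))$ is an independent pair for every $\oo$. Hence
\begin{align*}
\sum_{\oo}f\big(G[\Sink(\oo),\Src(\oo)]\big)
&=\sum_\oo\ \sum_{S\subseteq\Sink(\oo),\ T\subseteq\Src(\oo)}h(G[S,T]) &&\mbox{by Proposition~\ref{prop:key},}\\
&=\sum_{(S,T)}h(G[S,T])\ao(G-S-T) &&\mbox{by Lemma~\ref{lem:mark},}\\
&=B_G(1) &&\mbox{by Lemma~\ref{lem:adm}.}
\end{align*}
Now apply \eqref{eq:B1}.
\end{proof}

\begin{cor}\label{cor:gamma}
Let $G$ be claw-free without isolated vertices. Then
\[
\sum_{\oo\in\AO(G)}\alpha^{|\Sink(\oo)|}\beta^{|\Src(\oo)|}\in\NN[\alpha\beta,\alpha+\beta].
\]
In particular, for each $m$, the numbers of acyclic orientations with $i$ sinks and $m-i$ sources $(0\le i\le m)$ form a symmetric unimodal sequence.
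\end{cor}
\begin{proof}
The sum is $A_G(\alpha,\beta)$, and $u=\alpha\beta$, $t+1=\alpha+\beta$. The polynomials $(\alpha\beta)^j(\alpha+\beta)^{m-2j}$ have symmetric unimodal coefficient sequences with a common center.
\end{proof}

\begin{ex}\label{ex:net}
The \emph{net} is a triangle $v_1v_2v_3$ with a pendant edge $v_iv_i'$ at each vertex. The six acyclic orientations of the triangle are equivalent by symmetry, so suppose that $v_3\to v_2\to v_1$. If $v_2'$ or $v_3'$ is a source, it forms a component $P_{0,1}$ and the weight is $0$. So let both be sinks. If $v_1'$ is a sink, the components are $P_{1,0},P_{1,0},P_{1,1}$. If $v_1'$ is a source, they are $P_{1,0},P_{2,2}$. Theorem~\ref{thm:narayana} gives
\[
A_{\mathrm{net}}(\alpha,\beta)=6\big((t+1)^2u+(t+1)(u+u^2)\big).
\]
This agrees with the direct count $6\alpha\beta(\alpha+\beta)(1+\alpha)(1+\beta)$.
\end{ex}

\subsection{The first two levels}
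Let $G$ be claw-free without isolated vertices, and let $\oo\in\AO(G)$. The \emph{level} of a vertex is the largest number of vertices on a directed path starting at it. Let $L_i=L_i(\oo)$ be the set of vertices of level $i$. Each $L_i$ is independent, and $L_1=\Sink(\oo)$ contains no source. A vertex of $L_2$ has at least one out-neighbor, and its out-neighbors are exactly its neighbors in $L_1$. Let $\deep(\oo)$ be the number of sources of level at least $3$.

Let $\mathcal K(\oo)$ be the set of components of $G[L_1,L_2]$. Suppose that $K\in\mathcal K(\oo)$ has $k$ vertices in $L_1$ and $l$ vertices in $L_2$, and that $s$ of the latter are sources of $\oo$. Then $k\ge1$ and $l\le k+1$. Define
\begin{equation}\label{eq:W}
W_\tau(K)=
\begin{cases}
t^{k-l}\,u^{l-s}(q+\tau t)^s, & \mbox{if } l\le k,\\[2pt]
\big(u^{l-s}(q+\tau t)^s-uq^k\big)/t, & \mbox{if } l=k+1.
\end{cases}
\end{equation}
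Since $u=t+q$, this is a polynomial in $t,q,\tau$ in both cases.

\begin{thm}\label{thm:level}
If $G$ is claw-free and has no isolated vertices, then
\[
B_G(\tau)=\sum_{\oo\in\AO(G)}\tau^{\deep(\oo)}\prod_{K\in\mathcal K(\oo)}W_\tau(K).
\]
\end{thm}
\begin{proof}
We apply Lemma~\ref{lem:adm} to the admissible weight $h'$ with
\[
h'(P_{1,0})=r,\quad h'(P_{0,1})=0,\quad h'(P_{j+1,j})=tq^j,\quad h'(P_{j,j+1})=-q^j\quad(j\ge1).
\]
It expresses $B_G(\tau)$ as the sum of $h'(G[S,T])\,\tau^{|\Src(\oo')|}$ over the triples $(S,T,\oo')$, where $(S,T)$ is an independent pair and $\oo'\in\AO(G-S-T)$. Since $h'(P_{0,1})=0$, we may require every vertex of $T$ to have a neighbor in $S$.

Extend $\oo'$ to $\oo\in\AO(G)$ by directing edges from $T$ to $S$, and from $V\setminus(S\cup T)$ to $S\cup T$. This is a bijection onto the triples $(S,T,\oo)$ such that
\[
T\subseteq L_2(\oo)\quad\mbox{and}\quad \Gamma(T)\subseteq S\subseteq L_1(\oo),
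\]
where $\Gamma(T)$ is the set of out-neighbors of vertices of $T$. The inverse is restriction. No edge leaves $S\cup T$, and $S$ contains no source of $\oo$, so $\Src(\oo')=\Src(\oo)\setminus T$.

Fix $\oo$. The sources of level at least $3$ contribute $\tau^{\deep(\oo)}$, and the rest of the sum over $(S,T)$ factors over $\mathcal K(\oo)$. Take $K\in\mathcal K(\oo)$ with parameters $k,l,s$, and fix $R=T\cap V(K)$. Each vertex of $V(K)\cap L_1$ outside $\Gamma(R)$ is either omitted from $S$ or isolated in $G[S,T]$. These vertices contribute
\[
(1+r)^{k-|\Gamma(R)|}=t^{k-|\Gamma(R)|}.
\]
A component of $G[\Gamma(R),R]$ with $i$ vertices in $\Gamma(R)$ and $j\le i$ vertices in $R$ has weight $t^{i-j}q^j$. The only other possibility is a component $P_{j,j+1}$. Its vertices in $R$ have all their $K$-neighbors in the component, and its vertices in $\Gamma(R)$ already have degree $2$ there. So such a component is the whole of $K$.

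Let $s(R)$ be the number of sources of $\oo$ in $V(K)\setminus R$. We have shown that $R$ contributes
\begin{equation}\label{eq:R}
t^{k-|R|}q^{|R|}\tau^{s(R)},
\end{equation}
with one exception. If $l=k+1$ and $R=V(K)\cap L_2$, then the contribution is $-q^k$ instead of $q^{k+1}/t$. The sum of \eqref{eq:R} over all $R\subseteq V(K)\cap L_2$ is $t^{k-l}(q+t)^{l-s}(q+\tau t)^s$. The exception lowers this by $q^k+q^{k+1}/t=uq^k/t$. In both cases the total is $W_\tau(K)$.
\end{proof}

\section{Chromatic symmetric functions and their column sums}\label{sec:csf}
Recall from \cite{Sta95} that $X_G(\xx)=\sum_\kappa\prod_{v\in V}x_{\kappa(v)}$, where $\kappa$ runs over the proper colorings of $G$ by positive integers. Its value at $\xx=(x,y,0,0,\dots)$ is the polynomial $X_G(x,y)$ of Section~\ref{sec:poly}. It is multiplicative over components. We follow \cite{Mac95} for symmetric functions, and abbreviate $c_\lambda(G)$ to $c_\lambda$.

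The $e_n$ freely generate the ring of symmetric functions, so there is a ring homomorphism $\Phi_\tau$ with
\[
\Phi_\tau(e_1)=r+\tau,\qquad \Phi_\tau(e_2)=q+\tau t,\qquad \Phi_\tau(e_n)=\tau u\quad(n\ge3).
\]

\begin{prop}\label{prop:Phi}
For every graph $G$, we have $\Phi_\tau(X_G)=B_G(\tau)$.
\end{prop}
\begin{proof}
Let $\phi_\tau$ be the homomorphism sending every $e_n$ with $n\ge1$ to $\tau$. The sink theorem is the identity $\phi_\tau(X_H)=a_H(\tau)$. Given a symmetric function, expand it in the union of two alphabets $\xx$ and $\xx'$. Then evaluate at $\xx=(x,y,0,\dots)$ and apply $\phi_\tau$ in $\xx'$. This is a ring homomorphism, and it sends $\sum_{n\ge0}e_nz^n$ to
\[
(1+rz+qz^2)\Big(1+\frac{\tau z}{1-z}\Big).
\]
So it equals $\Phi_\tau$. Sorting the colorings by the set $U$ of vertices that receive a color from $\xx$, we get
\[
X_G(\xx,\xx')=\sum_{U\subseteq V}X_{G[U]}(\xx)X_{G-U}(\xx').
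\]
The image of this sum is \eqref{eq:B}.
\end{proof}

We can now prove the two-column sink theorem.

\begin{thm}\label{thm:two}
For every graph $G$,
\begin{equation}\label{eq:two}
\sum_{\lambda\vdash d}c_\lambda\,t^{\lambda'_1-\lambda'_2}u^{\lambda'_2}=A_G(\alpha,\beta).
\end{equation}
Suppose that $G$ is claw-free. Let $G_0$ be obtained from $G$ by deleting its isolated vertices, and let $\iota$ be their number. Then for $i\ge j\ge1$,
\[
\sigma_{(i,j)}(G)=[t^{i-j}u^j]\ \ t^{\iota}\!\!\sum_{\oo\in\AO(G_0)}f\big(G_0[\Sink(\oo),\Src(\oo)]\big)\ \ge\ 0.
\]
\end{thm}
\begin{proof}
We have $\Phi_1(e_1)=t$ and $\Phi_1(e_n)=u$ for $n\ge2$. So the left-hand side of \eqref{eq:two} is $\Phi_1(X_G)$, and \eqref{eq:two} follows from Proposition~\ref{prop:Phi} and \eqref{eq:B1}. Since $A_G(\alpha,\beta)=t^\iota A_{G_0}(\alpha,\beta)$, the second statement follows from Theorem~\ref{thm:narayana} and Definition~\ref{def:f}.
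\end{proof}

At $\beta=1$ we have $t=u=\alpha$, and \eqref{eq:two} becomes the sink theorem. Theorem~\ref{thm:level} at $\tau=1$ gives a second formula for \eqref{eq:two} when $G$ is claw-free without isolated vertices. It depends only on the first two levels of each orientation, as in the approach of \cite{CZ22}. That formula has signs in general, because a component $P_{k,k+1}$ has weight $u(u^k-(u-t)^k)/t$. At $\tau=0$, however, the weights give positivity for single coefficients.

\begin{thm}\label{thm:single}
Let $G$ be connected, claw-free and not bipartite. Then
\begin{equation}\label{eq:single}
\sum_{\substack{\lambda\vdash d\\ \lambda_2\le2}}c_\lambda\,r^{m_1(\lambda)}q^{m_2(\lambda)}
=\sum_{\substack{\oo\in\AO(G)\\ \deep(\oo)=1}}\frac1u\prod_{K\in\mathcal K(\oo)}W_0(K),
\end{equation}
and every summand on the right belongs to $\NN[r,q]$.
\end{thm}
\begin{proof}
Since $G$ is not bipartite,
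\[
0=X_G(x,y)=\sum_{\lambda_1\le2}c_\lambda r^{m_1(\lambda)}q^{m_2(\lambda)}.
\]
Thus $c_\lambda=0$ whenever $\lambda_1\le2$. Each part of size at least $3$ gives a factor $\tau u$ in $\Phi_\tau(e_\lambda)$. So the coefficient of $\tau$ in $\Phi_\tau(X_G)$ is $u$ times the left-hand side of \eqref{eq:single}.

Let $\oo\in\AO(G)$. Since $G$ is not bipartite, $V\ne L_1\cup L_2$, and so there is a vertex $v$ of level $3$. Following edges backward from $v$ leads to a source of level at least $3$. Hence $\deep(\oo)\ge1$. Taking the coefficient of $\tau$ in Theorem~\ref{thm:level} and using Proposition~\ref{prop:Phi}, we obtain \eqref{eq:single}.

For the positivity, note that $t,u\in\NN[r,q]$. Let $K\in\mathcal K(\oo)$ have parameters $k,l,s$.
\begin{description}
\item[Case 1] $l\le k$. Then $W_0(K)=t^{k-l}u^{l-s}q^s$.
\item[Case 2] $l=k+1$. We claim that $s\le k$. Otherwise every vertex of $V(K)\cap L_2$ is a source, and hence has no neighbor outside $K$. Each vertex of $V(K)\cap L_1$ has two neighbors in $V(K)\cap L_2$. Together with a neighbor outside $K$, these would form a claw. So no edge leaves $K$, and $G=K$ is a path, which is a contradiction. This proves the claim, and since $t=u-q$ we get
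\[
W_0(K)=uq^s\,\frac{u^{k-s}-q^{k-s}}{u-q}=uq^s\sum_{i=0}^{k-s-1}u^iq^{k-s-1-i}.
\]
\end{description}
In both cases $W_0(K)\in\NN[r,q]$, and $W_0(K)\in u\,\NN[r,q]$ if $s<l$. The vertex $v$ of level $3$ has an out-neighbor in $L_2$, and this neighbor is not a source. Its component has $s<l$ and supplies the factor $u$.
\end{proof}

\begin{cor}\label{cor:single}
If $G$ is claw-free and $\lambda\vdash d$ satisfies $\lambda_2\le2$, then $c_\lambda(G)\ge0$.
\end{cor}
\begin{proof}
The condition says that $\lambda$ has at most one part larger than $2$. It passes to every sub-multiset of the parts, so by multiplicativity we may assume that $G$ is connected. If $G$ is bipartite, it is a path or a cycle, and these graphs are $e$-positive \cite[Propositions 5.3 and 5.4]{Sta95}. Otherwise Theorem~\ref{thm:single} applies, because a partition of $d$ with $\lambda_2\le2$ is determined by $m_1(\lambda)$ and $m_2(\lambda)$.
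\end{proof}

\begin{ex}
We return to the net, with $v_3\to v_2\to v_1$. The condition $\deep(\oo)=1$ holds exactly when $v_2\to v_2'$. The four orientations of the other two pendant edges give the products $uq$, $tuq$, $tu$ and $t^2u$. So the right-hand side of \eqref{eq:single} is
\[
6(1+t)(q+t)=6rq+6r^2+12q+18r+12.
\]
The coefficient of $u^2$ in Example~\ref{ex:net} is $6t+6$, so $c_{42}+c_{33}=6$. Altogether,
\[
X_{\mathrm{net}}=6e_{321}+6e_{411}+12e_{42}+18e_{51}+12e_6-6e_{33}.
\]
\end{ex}

Kaliszewski \cite{Kal15} proved that the hook coefficients in the Schur expansion of $X_G$ are nonnegative for all graphs. For claw-free graphs we can allow a second row of any length. Some restriction on the shape is needed, since the coefficient of $s_{3333}$ can be negative \cite{MM26,Pra26}.

\begin{cor}\label{cor:schur}
Let $G$ be claw-free, and write $X_G=\sum_{\lambda\vdash d} b_\lambda s_\lambda$. If $\lambda_3\le1$, then $b_\lambda\ge0$.
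\end{cor}
\begin{proof}
If $G$ has no edges, then $X_G=e_1^d$ is Schur positive. Otherwise the coefficient of $x_1^d$ in $X_G$ vanishes, so $b_{(d)}=c_{(1^d)}=0$. By Theorem~\ref{thm:two}, we then have $\Phi_1(X_G)\in u\,\NN[t,u]\subseteq u\,\NN[r,q]$.

The homomorphism $\phi_1$ sends $s_{\lambda/\nu}$ to $1$ if $\lambda/\nu$ is a vertical strip, and to $0$ otherwise. By the description of $\Phi_1$ in the proof of Proposition~\ref{prop:Phi}, it follows that $\Phi_1(s_\lambda)$ is the sum of $s_\nu(x,y)$ over the partitions $\nu$ with at most two parts for which $\lambda/\nu$ is a vertical strip. This sum is empty if $\lambda_3\ge2$. If $\lambda_2\ge1\ge\lambda_3$, then by the Pieri rule it equals $(1+r+q)\,s_{(\lambda_1-1,\lambda_2-1)}(x,y)$. Hence
\[
\sum_{\lambda_2\ge1\ge\lambda_3}b_\lambda\, s_{(\lambda_1-1,\lambda_2-1)}(x,y)=\frac{\Phi_1(X_G)}{u}\in\NN[r,q].
\]
Every monomial in $r=e_1(x,y)$ and $q=e_2(x,y)$ is Schur positive. The Schur polynomials on the left have distinct shapes, so they are linearly independent, and the claim follows.
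\end{proof}

\section{On the limits of positivity}\label{sec:limits}
It remains to show that the ranges in Theorem~\ref{thm:main} cannot be enlarged. For a nonempty graph $H$, let $M(H)$ be the absolute value of the linear coefficient of $\chi_H$. It is the M\"obius invariant of $H$ if $H$ is connected, and $0$ otherwise. We have $M(K_n)=(n-1)!$, and attaching a pendant vertex does not change $M$.

\begin{lem}\label{lem:tworow}
If $d=n+m$ with $n\ge m\ge1$, then
\[
(1+\delta_{nm})\,c_{(n,m)}(G)=nm\sum_{\substack{U\subseteq V\\|U|=m}}M(G[U])\,M(G-U)\ -\ d\,M(G).
\]
\end{lem}
\begin{proof}
The bond lattice expansion \cite[Theorem 2.6]{Sta95} can be written as
\[
X_G=\sum_\pi\prod_{B\in\pi}M(G[B])\,(-1)^{|B|-1}p_{|B|},
\]
where $\pi$ runs over the set partitions of $V$ and $p_k$ is the power sum. By Newton's identities, $(-1)^{k-1}p_k$ equals $ke_k-\sum_{i=1}^{k-1}ie_ie_{k-i}$ plus terms with at least three factors. So the partition with one block contributes $-dM(G)/(1+\delta_{nm})$ to $c_{(n,m)}$. A partition $\{U,V\setminus U\}$ with $|U|=m$ contributes $nm\,M(G[U])M(G-U)$, and it arises from $1+\delta_{nm}$ sets $U$. No other $\pi$ contributes.
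\end{proof}

\begin{prop}\label{prop:neg}
If $\lambda_2\ge3$, then $c_\lambda(G)<0$ for some claw-free graph $G$ on $|\lambda|$ vertices.
\end{prop}
\begin{proof}
As in \cite{Kra26}, it suffices to treat two parts. Indeed, adding disjoint complete graphs on $\lambda_3,\lambda_4,\dots$ vertices keeps a graph claw-free and multiplies its chromatic symmetric function by $\prod_{i\ge3}\lambda_i!\,e_{\lambda_i}$. So let $\lambda=(n,m)$ with $n\ge m\ge3$, and put $d=n+m$.

Take $\ell$ disjoint paths, called \emph{legs}, with $l_1,\dots,l_\ell$ vertices, where $1\le l_i\le m-1$ and $\sum l_i=d$. Choose one end of each leg and join these $\ell$ ends into a clique. The resulting graph $G$ is claw-free, because each neighborhood is a union of at most two cliques. Suppose that $|U|=m$ and that $G[U]$ and $G-U$ are both connected. Both parts are larger than any leg, so both meet the clique, and then each leg lies entirely in one part. Lemma~\ref{lem:tworow} gives
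\begin{equation}\label{eq:legs}
(1+\delta_{nm})\,c_{(n,m)}(G)=nm\sum_J(|J|-1)!\,(\ell-|J|-1)!\ -\ d\,(\ell-1)!,
\end{equation}
where $J$ runs over the sets of legs with $m$ vertices in total.

Write $d=k(m-1)+\rho$ with $0\le\rho\le m-2$. Since $d\ge2m$, we have $k\ge2$, and $k\ge3$ if $\rho=1$. We choose the legs as follows.
\begin{description}
\item[Case 1] $\rho\ne1$. Take $k$ legs of size $m-1$, and one leg of size $\rho$ if $\rho>0$. Any two legs have more than $m$ vertices, so there is no set $J$.
\item[Case 2] $\rho=1$ and $m\ge5$. Take $k-2$ legs of size $m-1$, two of size $m-2$, and one of size $3$. Again any two legs have more than $m$ vertices.
\item[Case 3] $\rho=1$ and $m=4$. Take $k-1$ legs of size $3$ and two of size $2$. There is exactly one set $J$, and the right-hand side of \eqref{eq:legs} is $4n\,(k-2)!-d\,k!$. This is negative, as $d>n$ and $k(k-1)\ge6$.
\item[Case 4] $\rho=1$ and $m=3$. Take $k$ legs of size $2$ and one of size $1$. There are $k$ sets $J$, each with two legs. Since $n=2k-2$, the right-hand side of \eqref{eq:legs} is $3nk\,(k-2)!-(2k+1)\,k!=(5-2k)\,k!$.
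\end{description}
In every case $c_{(n,m)}(G)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (b) is Corollary~\ref{cor:single} together with Proposition~\ref{prop:neg}.

For (a), let $G$ be claw-free. If $\mu$ has one or two parts, then $\sigma_\mu(G)\ge0$ by the sink theorem or by Theorem~\ref{thm:two}. If $\mu_3=1$, then every $\lambda$ occurring in $\sigma_\mu(G)$ has $\lambda_2\le2$, and (b) applies to each term. If $\mu_3\ge2$, then $\lambda=\mu'$ has $\lambda_2\ge3$. For a graph on $|\mu|$ vertices, $\sigma_\mu$ is the single coefficient $c_\lambda$, and Proposition~\ref{prop:neg} makes it negative.
\end{proof}

The hypothesis on the graph is also sharp. The claw has
\[
X_{K_{1,3}}=e_{211}-2e_{22}+5e_{31}+4e_4,
\]
so $\sigma_{(2,2)}(K_{1,3})=c_{22}(K_{1,3})=-2$. This gives the following characterization.

\begin{cor}
For a graph $G$, the following are equivalent.
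\begin{enumerate}
\item[(i)] $G$ is claw-free.
\item[(ii)] All two-column sums of all induced subgraphs of $G$ are nonnegative.
\item[(iii)] $c_\lambda(H)\ge0$ for every induced subgraph $H$ of $G$ and every $\lambda\vdash|V(H)|$ with $\lambda_2\le2$.
\end{enumerate}
\end{cor}

We close with two questions that this paper does not settle. First, our formulas for two-column sums concern unweighted graphs, and we make no claim about the vertex-weighted conjecture of \cite{CZ22}. Second, the net has $\sigma_{(2,2,2)}=-6$, so positivity for three columns in a hereditary class requires excluding the net as well as the claw. Foley, Ho\`ang and Merkel \cite{FHM19} conjectured that graphs with neither as an induced subgraph are $e$-positive. Corollary~\ref{cor:single} reduces their conjecture to the coefficients with $\lambda_2\ge3$.

\end{document}
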